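\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kCenter}{$k$-\textsc{Center}\xspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\Cover}{\mathsf{Cover}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\net}{net}

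\title{Constant Approximation for Euclidean $k$-Center\\ in Constant Rounds of Fully Scalable MPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-center problem in high-dimensional Euclidean space in the Massively Parallel Computation (MPC) model. We work in the fully scalable regime, where a machine may be too small to hold even the $k$ centers. The best approximation ratio known for a constant number of rounds has been $O(\log n/\log\log n)$, due to Czumaj, Gao, Ghaffari and Jiang (ICALP 2025).

We reduce the ratio to a constant. For every fixed $\eps\in(0,1)$ and every local memory size $s\ge\poly(d\log n)$, our algorithm computes an $O(\eps^{-1/2})$-approximation for $n$ points in $\RR^d$ with high probability, using $O(\eps^{-1}\log_s n)$ rounds and $n^{1+\eps}\poly(d\log n)$ total memory. It opens at most $k$ centers. The main ingredient is a locality theorem that holds in every dimension: given the optimal radius up to a constant factor, a point can decide whether to become a center by looking only at the points within a constant multiple of that radius. The proof uses an averaging step that shrinks all clusters at once without identifying them.
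\end{abstract}

\section{Introduction}
\label{sec:intro}

\noindent\textbf{The \kCenter problem.}
An instance of Euclidean \kCenter consists of a set $P\subset\RR^d$ of $n$ points and an integer $k\ge1$. A solution is a set $C\subset\RR^d$ of at most $k$ centers, and its cost is
\[
  \cost(P,C):=\max_{p\in P}\ \min_{c\in C}\|p-c\|_2 .
\]
We write $\OPT$ for the least possible cost. A greedy algorithm gives a $2$-approximation~\cite{Gon85,HS85}, but it picks the centers one after another. We ask whether a constant ratio can be reached in very few parallel steps.

\paragraph{The MPC model and full scalability.}
In the Massively Parallel Computation (MPC) model~\cite{KSV10,GSZ11}, the input is spread arbitrarily over machines that have $s$ words of \emph{local memory} each. In a \emph{round}, every machine computes on its own data and then sends and receives $O(s)$ words. The output may stay distributed. An algorithm is \emph{fully scalable} if it can run with $s=n^\sigma$ for an arbitrarily small constant $\sigma>0$, as long as a machine can hold $\poly(d\log n)$ words. One then aims for $O(1)$ rounds and total memory close to the input size. For clustering, the hard case is $k\gg s$, since no machine can then hold a solution or a summary that represents every cluster.

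\paragraph{Prior work in low dimension.}
The first fully scalable algorithms for \kCenter~\cite{BEFM21,CCM23} assumed constant dimension. Their ratios and round counts were super-constant, and they opened slightly more than $k$ centers. Czumaj, Gao, Ghaffari and Jiang~\cite{CGGJ25} obtained a $(2+\eps)$-approximation with $k$ centers in $O(\log_s n)$ rounds. Its local memory is $(d/\eps)^{\Theta(d)}\poly\log n$, so it is fully scalable for $d=o(\log n/\log\log n)$.

\paragraph{The gap in high dimension.}
For unrestricted $d$, the same paper gives an $O(\eps^{-1}\log n/\log\log n)$-approximation in $O(\log_s n)$ rounds with $n^{1+\eps}\poly(d\log n)$ total memory~\cite[Theorem~1.3]{CGGJ25}. Czumaj, Jiang, Jin, Lou and Wang~\cite{CJJLW26} have since obtained constant ratios in constant rounds for $k$-\textsc{Median} and $k$-\textsc{Means}. They list $O(\log n/\log\log n)$ as the best bound known for \kCenter, where a single poorly served point determines the cost.

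\subsection{Our Results}
\label{sec:results}

We obtain a constant ratio in every dimension, for the whole range of local memory considered in~\cite{CGGJ25}.

\begin{theorem}
\label{thm:main}
Fix $\eps\in(0,1)$. There is an MPC algorithm with local memory $s\ge\poly(d\log n)$ that takes an integer $k\ge1$ and a set $P\subset\RR^d$ of $n$ points and, with probability at least $1-1/n$, outputs a set $C\subseteq P$ with
\[
  |C|\le k \qquad\text{and}\qquad \cost(P,C)\le O(\eps^{-1/2})\cdot\OPT .
\]
It runs for $O(\eps^{-1}\log_s n)$ rounds and uses $n^{1+\eps}\poly(d\log n)$ total memory.
\end{theorem}

The constants in the two $O(\cdot)$ terms are absolute, while the $\poly(d\log n)$ factors may depend on $\eps$. For $s=n^\sigma$ the algorithm takes $O(1/(\eps\sigma))$ rounds, and its ratio does not depend on $\sigma$. Thus, for each fixed $\eps$, the factor $\log n/\log\log n$ in~\cite[Theorem~1.3]{CGGJ25} is removed at no asymptotic cost in rounds or memory. All local computation takes polynomial time, and the algorithm can also assign each point to a center (Section~\ref{sec:assignment}).

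\paragraph{Locality of Euclidean covering.}
Theorem~\ref{thm:main} rests on a geometric statement that does not involve MPC. Let $N(Y)$ be the least number of unit balls, centered anywhere in $\RR^d$, that cover $Y$. A procedure is \emph{$R$-local} if its decision at a point depends only on the input points within distance $R$ of it and on their private random bits (Definition~\ref{def:local}).

\begin{theorem}
\label{thm:local}
There are an absolute constant $\rho$ and a randomized $\rho$-local procedure with the following property. For every $d$, given an integer $n$ and a set $Y\subset\RR^d$ of at most $n$ points, it selects $C\subseteq Y$ such that $\cost(Y,C)\le\rho$ always holds, and $|C|\le N(Y)$ holds with probability at least $1/2$.
\end{theorem}

\paragraph{On the constants.}
We have not optimized the constants, and they are large: the proof gives $\rho=2^{26}$. In low dimension the ratio $2+\eps$ of~\cite{CGGJ25} remains better. The factor $\eps^{-1/2}$ comes only from finding near neighbors by locality-sensitive hashing (LSH), for which this tradeoff is the best possible~\cite{OWZ14}. We do not prove a matching lower bound for general MPC algorithms.

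\subsection{Technical Overview}
\label{sec:overview}

Scale the input so that $\OPT\le1$. The algorithm of~\cite{CGGJ25} computes a ruling set, which has at most $k$ points because they are more than $2$ apart. Our centers need not be far apart. We bound their expected number directly.

\paragraph{Thinning.}
Suppose that a set $S$ has $Dk$ points and is covered by $k$ balls of radius $r$. Sample each point with probability about $1/\sqrt D$. Keep the samples, together with the points that have no sample within distance $2r$. About $\sqrt D\,k$ points remain, and the covering radius grows by at most $2r$. Such sampling is a familiar way to compute ruling sets~\cite{GV07,KP12}. It takes $\Theta(\log\log n)$ steps to bring $D$ from $n$ to a constant, and each step adds $\Theta(r)$ to the cost.

We would like to run most of these steps at much smaller radii, so that the costs form a geometric series. This works if reducing the radius by a constant factor increases the number of balls only moderately. In high dimension that can fail badly: $n$ orthonormal vectors fit in one unit ball but need $\Omega(n)$ balls of radius $15/16$.

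\paragraph{Contraction.}
We remove this obstacle by moving the points. Suppose that the set is covered by unknown balls of radius $r$, at most $g$ of them near any one point. Each point $v$ computes a $\frac78r$-net of its $2r$-neighborhood. If the net has fewer than $3g$ points, the cluster of $v$ already has a small cover by smaller balls, and $v$ stays. Otherwise $v$ moves to the centroid of $3g$ net points.

In the second case most of these net points share a ball with another one, and the average of separated points of a ball lies well inside it. Hence the centroid is within $\frac78r$ of the convex hull of the $g$ nearby centers. By Maurey's sampling argument~\cite{Pis81}, this hull is covered by $g^{O(1)}$ balls of radius $r/16$, whatever the dimension. So the moved set is covered by balls of radius $\frac{15}{16}r$, and their number has grown by a factor of only $g^{O(1)}$ (Lemma~\ref{lem:contract}).

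We recurse on the moved set, move the selected points back, and cancel the factor $g^{O(1)}$ with a \emph{constant} number of thinning steps at radius $2r$. The recursion has depth $O(\log\log n)$, but its radii decrease geometrically. Both the covering radius and the distance over which information travels are therefore $O(r)$.

\paragraph{Opening at most $k$ centers.}
The recursion leaves $O(\sqrt g\,k)$ points in expectation. We apply it separately to classes of points, each consisting of the points that have $\Theta(g)$ clusters within a fixed large radius. One more thinning step at that radius gains from the fact that a single center now serves $\Omega(g)$ clusters, and leaves $O(g^{-1/4}k)$ points. Connected components of small diameter receive one center each. In all other components $g$ exceeds a large constant, so the sum over the classes is within the budget.

\paragraph{Simulation in MPC.}
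To run a $\rho$-local procedure, we first pass to a subset in which every ball of radius $\rho$ fits on one machine. LSH and sampling reduce the ball sizes to about $n^{\eps/2}$, after which we can list all near pairs. A second sampling process reduces the sizes to $\sqrt s$. It has $O(\log_s n)$ phases, and a direct implementation spends $O(\log_s n)$ rounds on each. That suffices for $s=n^{\Omega(1)}$. To cover smaller $s$ we pipeline the phases, which gives $O(\log_s n)$ rounds in total (Lemma~\ref{lem:pipeline}).

\subsection{Related Work}

When the local memory may grow with $k$, constant-round constant-factor algorithms for \kCenter are known even in general metrics~\cite{EIM11,MKCWM15}. In the fully scalable setting, the work on $k$-\textsc{Median} and $k$-\textsc{Means} before~\cite{CJJLW26} includes bicriteria algorithms~\cite{BW18,CGJKV24} and a constant approximation in $O(\log\log n\cdot\log\log\log n)$ rounds~\cite{CKP26}. The hashing primitive of~\cite{CGJKV24,CGGJ25} was extended to doubling metrics in~\cite{BFOSS26}.

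Several of our tools come from earlier work. LSH has been used for MPC clustering in~\cite{BW18,EMMZ22,CKP26}. The sampling process of Section~\ref{sec:sparsify} is essentially the sparsification of Kothapalli and Pemmaraju~\cite{KP12}, which was implemented in MPC in~\cite{KPP20}. A different degree reduction was pipelined in~\cite{GGJ20}. The search over candidate radii follows~\cite{CGGJ25}. The variance identity in Section~\ref{sec:contract} is the one behind Jung's theorem on enclosing balls. To our knowledge, the contraction step and the recursion built on it are new.

\section{Preliminaries}
\label{sec:prelim}

All norms are Euclidean, and a coordinate occupies one word. We assume that $n$ is sufficiently large in terms of $\eps$, since otherwise the input fits on one machine. We read $\log_s n$ as $\max\{1,\log_s n\}$.

\paragraph{Balls, dominating sets and nets.}
Let $B(x,r)$ be the closed ball of radius $r$ around $x$, and let $B_X(x,r):=B(x,r)\cap X$. A set $S$ is an \emph{$r$-dominating set} ($r$-DS) for $X$ if every point of $X$ is within distance $r$ of $S$.

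Data points carry distinct identifiers, which they keep when they are moved. Two data points at the same location still count as two points. The set $\net_r(X)$ is built by scanning $X$ in order of identifiers and keeping each point that is more than $r$ away from all points kept so far. It is an $r$-DS for $X$, and its pairwise distances exceed $r$.

\paragraph{Local procedures.}
Each data point has a private random string. Different random steps read disjoint parts of it.

\begin{definition}
\label{def:local}
Consider a procedure that is defined on all finite sets $X\subset\RR^d$ and produces an output for each $v\in X$, such as whether $v$ is selected. It is \emph{$R$-local} if, once its numerical parameters are fixed, the output for $v$ is determined by the identifiers, coordinates and random strings of the points of $B_X(v,R)$.
\end{definition}

The output for $v$ can then be found by running the procedure on $B_X(v,R)$ with the same parameters. If an $R_2$-local procedure is applied to the subset selected by an $R_1$-local one, the composition is $(R_1+R_2)$-local.

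\paragraph{MPC primitives.}
Suppose that we have $\poly(n)$ records of $\poly(d\log n)$ words each. We can sort them, replicate them, compute prefix sums, and aggregate or broadcast within groups of equal key. Each operation takes $O(\log_s n)$ rounds and total memory near-linear in its input and output~\cite{GSZ11}. We also use the following two results.

\begin{lemma}[Andoni and Indyk~\cite{AI06}]
\label{lem:lsh}
For each fixed $c>1$ there are constants $0<p_2<p_1<1$ with $\ln(1/p_1)\le\frac{2}{c^2}\ln(1/p_2)$ such that the following holds. For all $d$ and $r>0$ there is a random function $\varphi$ on $\RR^d$, which can be sampled, stored and evaluated in $\poly(d)$ time and space, with
\[
 \Pr[\varphi(x)=\varphi(y)]\ge p_1\ \text{ if }\|x-y\|\le r,
 \qquad
 \Pr[\varphi(x)=\varphi(y)]\le p_2\ \text{ if }\|x-y\|\ge cr .
\]
\end{lemma}

This is their family of exponent $1/c^2+o(1)$, with the intermediate dimension and the number of shifted grids set to large constants. A point missed by all grids gets its own bucket.

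\begin{lemma}[{\cite[Lemma 7.2]{CGGJ25}}]
\label{lem:coarse}
With local memory $s\ge\poly(d\log n)$, one can compute a number that lies between $\OPT$ and $O(n^7)\OPT$ with probability at least $1-1/n$. This takes $O(\log_s n)$ rounds and $n\poly(d\log n)$ total memory.
\end{lemma}

\section{Geometric Contraction}
\label{sec:contract}

This section contains the geometric core of the algorithm. Throughout the paper,
\[
  \theta:=\tfrac{15}{16}\qquad\text{and}\qquad a:=2^{12}.
\]

\begin{definition}
A finite set $Z\subset\RR^d$ is an \emph{$(r,g)$-witness} for $X$ if $Z$ is an $r$-DS for $X$ and $|B_Z(v,96r)|\le g$ for every $v\in X$.
\end{definition}

Witnesses appear only in the analysis. Algorithm~\ref{alg:contract} does not need to know one.

\begin{algorithm}[ht]
\caption{Contraction of a finite set $X\subset\RR^d$, with radius $r>0$ and integer $g\ge2$}
\label{alg:contract}
\begin{algorithmic}[1]
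\For{$v\in X$ in parallel}
  \State let $Q_v\gets\net_{7r/8}(B_X(v,2r))$
  \State if $|Q_v|<3g$, call $v$ \emph{light} and let $F(v)\gets v$
  \State otherwise, call $v$ \emph{heavy} and let $F(v)$ be the centroid of the first $3g$ points of $Q_v$
\EndFor
\State return $F(X)$, where $F(v)$ inherits the identifier and the random string of $v$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:contract}
Algorithm~\ref{alg:contract} is $2r$-local, and $\|F(v)-v\|\le2r$ for all $v\in X$. If $X$ has an $(r,g)$-witness $Z$, then $F(X)$ has a $(\theta r,g^a)$-witness $Z'$ with $|Z'|\le g^a|Z|$.
\end{lemma}

\begin{proof}
The point $F(v)$ is computed from $B_X(v,2r)$ and lies in its convex hull. This gives the first sentence.

For each $v\in X$ fix $z(v)\in Z$ with $\|v-z(v)\|\le r$, and let $X_z:=\{v\in X:z(v)=z\}$. Put $t:=48^2=2304$. A \emph{$t$-average} of a set is the centroid of $t$ of its points, with repetition allowed.

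\begin{claim}
\label{claim:heavy}
If $v$ is heavy, then $F(v)$ is within distance $\theta r$ of a $t$-average of $B_Z(v,3r)$.
\end{claim}

\begin{proof}
Let $Q$ be the set of $3g$ points whose centroid is $F(v)$. For $q\in Q$ we have $z(q)\in B_Z(v,3r)$. So at most $g$ of the groups $Q\cap X_z$ are nonempty. Let such a group have size $m_z$ and centroid $\mu_z$. Its points are within $r$ of $z$ and more than $7r/8$ from each other. The variance identity gives
\[
 \|\mu_z-z\|^2
 =\frac1{m_z}\sum_{q\in Q\cap X_z}\|q-z\|^2-\frac1{2m_z^2}\sum_{q,q'\in Q\cap X_z}\|q-q'\|^2
 \le r^2-\frac{m_z-1}{m_z}\cdot\frac{49r^2}{128}.
\]
Let $w:=\frac1{3g}\sum_{q\in Q}z(q)$. Then $F(v)-w=\sum_z\frac{m_z}{3g}(\mu_z-z)$, where the sum is over the nonempty groups. We have $\sum_z m_z=3g$ and $\sum_z(m_z-1)\ge2g$. By convexity of the squared norm,
\begin{equation}
\label{eqn:shrink}
 \|F(v)-w\|^2\le\sum_z\frac{m_z}{3g}\|\mu_z-z\|^2
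 \le r^2-\frac23\cdot\frac{49r^2}{128}=\frac{143}{192}r^2\le\Big(\frac{7r}{8}\Big)^2 .
\end{equation}

Next we apply Maurey's argument. Draw $q_1,\dots,q_t$ independently and uniformly from $Q$. Each $z(q_i)$ has mean $w$, so
\[
 \EE\Big\|\frac1t\sum_{i=1}^t z(q_i)-w\Big\|^2
 =\frac{\EE\|z(q_1)-w\|^2}{t}
 \le\frac{\EE\|z(q_1)-v\|^2}{t}
 \le\frac{9r^2}{t}=\Big(\frac r{16}\Big)^2 .
\]
Hence some $t$-average of $B_Z(v,3r)$ is within $r/16$ of $w$. Together with~\eqref{eqn:shrink}, this proves the claim.
\end{proof}

\paragraph{The new witness.}
For each $z$ with $X_z\ne\emptyset$, let $Z'_z$ consist of
\begin{itemize}
\item all $t$-averages of $B_Z(z,4r)$, and
\item the points of $Q_u$ for one light point $u\in X_z$, if there is one.
\end{itemize}
Then $Z'_z\subseteq B(z,4r)$. For any $v\in X_z$ we have $B_Z(z,4r)\subseteq B_Z(v,5r)$, which has at most $g$ points. Thus $|Z'_z|\le g^t+3g\le g^{a-1}$. Let $Z':=\bigcup_z Z'_z$, so that $|Z'|\le g^a|Z|$.

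\paragraph{Domination.}
Let $v\in X_z$. If $v$ is heavy, then $B_Z(v,3r)\subseteq B_Z(z,4r)$, and Claim~\ref{claim:heavy} puts $F(v)$ within $\theta r$ of $Z'_z$. If $v$ is light, let $u$ be the light point chosen for $z$. Then $v\in B_X(u,2r)$, so $F(v)=v$ is within $7r/8$ of $Q_u\subseteq Z'_z$.

\paragraph{Sparsity.}
Fix $v\in X$, and note that $96\theta r=90r$. If $Z'_z$ meets $B(F(v),90r)$, then $\|z-v\|\le4r+90r+2r=96r$. At most $g$ points $z\in Z$ satisfy this, and each contributes at most $g^{a-1}$ points. Hence $|B_{Z'}(F(v),96\theta r)|\le g^a$.
\end{proof}

\section{A Local Algorithm for Covering in High Dimension}
\label{sec:local}

In this section we prove Theorem~\ref{thm:local}.

\paragraph{Proof overview.}
Section~\ref{sec:cover} combines contraction with thinning. For a set with an $(r,g)$-witness $Z$, it finds an $O(r)$-DS of expected size $O(\sqrt g\,|Z|)$. Section~\ref{sec:exact} splits a general input into such sets and removes the loss in size.

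\paragraph{Thinning.}
The procedure $\Thin(S,r,p)$ marks each point of $S$ independently with probability $p$. A point of $S$ is an \emph{orphan} if no marked point lies within distance $r$ of it. The output consists of the marked points and the orphans. The procedure is $r$-local, and its output is always an $r$-DS for $S$.

\begin{fact}
\label{fact:orphan}
If $K\subset\RR^d$ has diameter at most $r$, the expected number of orphans in $K$ is at most $1/p$.
\end{fact}

\begin{proof}
Let $m:=|S\cap K|$. If any of these $m$ points is marked, none of them is an orphan. So the expectation is at most $m(1-p)^m\le me^{-pm}\le1/p$.
\end{proof}

When $S$ is itself random, the marks are independent of it, and we apply the fact conditionally on $S$.

\subsection{Covering a Set with a Witness}
\label{sec:cover}

\begin{algorithm}[ht]
\caption{$\Cover(X,r,g)$, for $|X|\le n$, $r>0$ and $g\in\{16,16^2,\dots\}$}
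\label{alg:cover}
\begin{algorithmic}[1]
\State if $g\ge n^2$, return $X$
\State compute $F(X)$ by Algorithm~\ref{alg:contract} with parameters $r$ and $g$
\State let $S'\gets\Cover(F(X),\theta r,g^a)$
\State let $S_0$ be the set of points of $X$ whose identifiers occur in $S'$
\For{$i\gets1,\dots,14$}
  \State let $S_i\gets\Thin\big(S_{i-1},\,2r,\,1/(2D_i)\big)$, where $D_i:=g^{2^{13-i}}$
\EndFor
\State return $S_{14}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:cover}
$\Cover(X,r,g)$ is $544r$-local, and its output $S\subseteq X$ is always a $544r$-DS for $X$. If $X$ has an $(r,g)$-witness $Z$, then $\EE|S|\le4\sqrt g\,|Z|$.
\end{lemma}

\begin{proof}
Each recursive call raises $g$ to the power $a$, so the recursion has depth $O(\log\log n)$. We use induction on the depth. If $g\ge n^2$, then $S=X$. Locality and domination are trivial, and $|X|\le n\le\sqrt g\,|Z|$ unless $X$ is empty. Now let $g<n^2$, and note that $544\theta=510$.

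\paragraph{Domination.}
For $v\in X$, induction gives $u\in S_0$ with $\|F(u)-F(v)\|\le510r$. Points move by at most $2r$, so $\|u-v\|\le514r$. The fourteen thinning steps add at most $28r$, for a total of at most $542r$.

\paragraph{Locality.}
By induction, whether $v\in S_0$ is determined by the moved points in $B(F(v),510r)$. These come from points of $B_X(v,514r)$, whose new locations are determined by $B_X(v,516r)$. The thinning steps add $28r$, for a total of $544r$.

\paragraph{Size.}
Put $D_0:=g^{2^{13}}=g^{2a}$, so that $D_{i-1}=D_i^2$ for $1\le i\le14$. The contraction is deterministic. Let $Z'$ be the witness for $F(X)$ given by Lemma~\ref{lem:contract}. By induction,
\[
 \EE|S_0|=\EE|S'|\le4g^{a/2}|Z'|\le4D_0|Z| .
\]
Each $S_{i-1}$ is a subset of $X$, so it is covered by the $|Z|$ balls $B(z,r)$, which have diameter $2r$. If $\EE|S_{i-1}|\le4D_{i-1}|Z|$, then Fact~\ref{fact:orphan} gives
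\[
 \EE|S_i|\le\frac{\EE|S_{i-1}|}{2D_i}+2D_i|Z|\le4D_i|Z| .
\]
Since $D_{14}=\sqrt g$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}: Removing the Loss in Size}
\label{sec:exact}

Let $R:=2^{23}$ and $\rho:=8R$. Let $G(Y)$ be the graph on $Y$ that joins points at distance at most $2$. A connected component of $G(Y)$ is \emph{small} if its Euclidean diameter is at most $2R$. The procedure is Algorithm~\ref{alg:local}.

\begin{algorithm}[ht]
\caption{Local selection of centers for a set $Y\subset\RR^d$ of at most $n$ points}
\label{alg:local}
\begin{algorithmic}[1]
\State let $C_0$ contain the point of least identifier from each small component of $G(Y)$
\State let $W$ be the union of the other components
\State for $v\in W$, let $\gamma(v)\gets|\net_2(B_W(v,R))|$
\For{$j\ge6$ with $16^{j-1}<n$ in parallel}
  \State let $W_j\gets\{v\in W:16^{j-1}<\gamma(v)\le16^j\}$
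  \State let $V_j\gets\Cover(W_j,4,16^j)$
  \State let $C_j\gets\Thin(V_j,\,2R+2,\,2\cdot8^{-j})$ \label{line:lastthin}
\EndFor
\State return $C:=C_0\cup\bigcup_{j\ge6}C_j$
\end{algorithmic}
\end{algorithm}

Two points more than $4$ apart cannot be within distance $2$ of the same net point. Hence, for every $v\in W$,
\begin{equation}
\label{eqn:packing}
 \text{a subset of $B_W(v,R)$ with pairwise distances greater than $4$ has at most $\gamma(v)$ points.}
\end{equation}

\begin{claim}
\label{claim:classes}
The sets $W_j$ partition $W$.
\end{claim}

\begin{proof}
Let $v\in W$. As $\gamma(v)\le n$, it suffices to show $\gamma(v)>16^5=2^{20}$. The component of $v$ has diameter greater than $2R$, so it contains a path from $v$ that leaves $B(v,R)$. For $i=0,1,\dots,2^{20}$, take the first point on this path whose distance from $v$ is at least $6i$. Edges have length at most $2$, so this distance lies in $[6i,6i+2)$. These $2^{20}+1$ points belong to $B_W(v,R)$ and are more than $4$ apart. Now apply~\eqref{eqn:packing}.
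\end{proof}

\begin{claim}
\label{claim:size}
For each $j\ge6$ we have $\EE|C_j|\le16\cdot2^{-j}N(W)$.
\end{claim}

\begin{proof}
Let $Z:=\net_4(W_j)$. For $v\in W_j$, \eqref{eqn:packing} gives $|B_Z(v,384)|\le\gamma(v)\le16^j$. So $Z$ is a $(4,16^j)$-witness for $W_j$. A unit ball contains at most one point of $Z$, so $|Z|\le N(W)$. By Lemma~\ref{lem:cover}, $\EE|V_j|\le4\cdot4^jN(W)$. The expected number of points marked in line~\ref{line:lastthin} is therefore at most
\[
 2\cdot8^{-j}\cdot4\cdot4^jN(W)=8\cdot2^{-j}N(W).
\]

To count the orphans, fix a cover of $W$ by $N(W)$ unit balls, and let $C^*$ be the set of their centers. Consider the pairs $(v,c)$ in which $v$ is an orphan, $c\in C^*$, and $\|v-c\|\le R+1$. The ball $B(c,R+1)$ has diameter $2R+2$. By Fact~\ref{fact:orphan}, each $c$ is in at most $8^j/2$ pairs in expectation.

On the other hand, let $v\in W_j$. The points of $\net_2(B_W(v,R))$ are more than $2$ apart, so they lie in different balls of the cover. The centers of these balls are within $R+1$ of $v$. Thus each orphan is in at least $\gamma(v)>16^{j-1}$ pairs, and the expected number of orphans is at most
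\[
 \frac{8^j}{2\cdot16^{j-1}}\,N(W)=8\cdot2^{-j}N(W).
\]
Adding the two bounds proves the claim.
\end{proof}

\paragraph{Number of centers.}
Claim~\ref{claim:size} gives $\EE\sum_{j\ge6}|C_j|\le N(W)/2$. By Markov's inequality, $\sum_{j\ge6}|C_j|\le N(W)$ with probability at least $1/2$. A unit ball meets at most one component of $G(Y)$, so $N(Y)\ge|C_0|+N(W)$. Hence $|C|\le N(Y)$ with probability at least $1/2$.

\paragraph{Domination.}
A point of a small component is within $2R$ of $C_0$. By Claim~\ref{claim:classes}, any other point lies in some $W_j$. It is then within $544\cdot4+2R+2\le\rho$ of $C_j$.

\paragraph{Locality.}
Consider the component of $v$ in $G(B_Y(v,2R+2))$. If its diameter is at most $2R$, it has no neighbor outside this ball, so it is a small component of $G(Y)$. Otherwise $v\in W$. Thus membership in $C_0$ and in $W$ is $(2R+2)$-local. Computing $\gamma$ adds $R$, the call to $\Cover$ adds $2176$, and the last thinning adds $2R+2$. The total is $5R+2180\le\rho$. This proves Theorem~\ref{thm:local}. \qed

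\paragraph{Local resources.}
Every marking probability is a power of two that is at least $n^{-O(1)}$, and each point takes part in $O(\log\log n)$ thinning steps. So $\poly\log n$ random bits per point suffice. On an input of $m$ points, Algorithm~\ref{alg:local} runs in polynomial time and $m\poly(d\log n)$ space.

\section{MPC Algorithms for Sparsification}
\label{sec:sparsify}

\begin{lemma}
\label{lem:sparsify}
Fix $\eps\in(0,1)$ and let $c:=\sqrt{20/\eps}$. There is an MPC algorithm with local memory $s\ge\poly(d\log n)$ that takes $r>0$ and a set $P\subset\RR^d$ of $n$ points. With probability $1-O(n^{-2})$, it computes a set $Y\subseteq P$ and all pairs of points of $Y$ at distance at most $r$, where
\begin{enumerate}
\item $Y$ is a $(c+1)r$-DS for $P$, and
\item $|B_Y(v,r)|\le\min\{\sqrt s,\ O(n^{\eps/2}\log n)\}$ for all $v\in Y$.
\end{enumerate}
It uses $O(\eps^{-1}\log_s n)$ rounds and $n^{1+\eps}\poly(d\log n)$ total memory.
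\end{lemma}

\paragraph{Proof overview.}
We run the sampling process of Algorithm~\ref{alg:sample} (cf.~\cite{KP12}) twice. The first run is on a graph given implicitly by hash buckets, and the second is on an explicit graph. For a vertex $u$, let $\Gamma(u)$ be its closed neighborhood, which includes $u$.

\begin{algorithm}[ht]
\caption{Sampling in a graph $G$, with integers $f\ge2$ and $t\ge1$ such that $|\Gamma(u)|\le f^t$ for all $u$}
\label{alg:sample}
\begin{algorithmic}[1]
\State each vertex tosses $t$ independent coins, where coin $j$ shows heads with probability $f^{j-t}$
\State let the \emph{level} of a vertex be the index of its first heads, and let $A_1$ be the set of all vertices
\For{$j\gets1,\dots,t$}
  \State let $U_j$ be the set of vertices of level $j$ in $A_j$
  \State let $A_{j+1}\gets A_j\setminus\bigcup_{u\in U_j}\Gamma(u)$
\EndFor
\State return $U:=\bigcup_jU_j$
\end{algorithmic}
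\end{algorithm}

\begin{lemma}
\label{lem:sample}
Suppose that $G$ has at most $n$ vertices and $t=O(\log n)$. Then $U$ meets $\Gamma(u)$ for every vertex $u$. With probability at least $1-n^{-2}$, for all $1\le j\le h\le t$ and all $u\in A_j$,
\begin{equation}
\label{eqn:levels}
 \big|\{w\in\Gamma(u)\cap A_j: w\text{ has level }h\}\big|\le12f^{h-j+1}\ln n .
\end{equation}
In that case $|\Gamma(u)\cap U|\le12f\ln n$ for all $u\in U$.
\end{lemma}

\begin{proof}
Coin $t$ always shows heads, and every vertex of $A_j$ has level at least $j$. So $A_{t+1}=\emptyset$, which is the first assertion.

The set $A_j$ is determined by the coins with index less than $j$. We first show that, with probability at least $1-tn^{-5}$,
\begin{equation}
\label{eqn:degree}
 |\Gamma(u)\cap A_j|\le6f^{t-j+1}\ln n\qquad\text{for all $j$ and all $u\in A_j$.}
\end{equation}
For $j=1$ this holds by assumption. For $j\ge2$, condition on $A_{j-1}$, and suppose that $\Gamma(u)\cap A_{j-1}$ has more than $6f^{t-j+1}\ln n$ vertices. Then $u\in A_j$ only if coin $j-1$ shows tails for all of them, which has probability at most $n^{-6}$. As $A_j\subseteq A_{j-1}$, a union bound gives~\eqref{eqn:degree}.

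Now fix $u$, $j$ and $h$, and condition on a value of $A_j$ for which $u$ satisfies~\eqref{eqn:degree}. The number of vertices of $\Gamma(u)\cap A_j$ whose coin $h$ shows heads is binomial with mean at most $\mu:=6f^{h-j+1}\ln n$. By the Chernoff bound, it exceeds $2\mu$ with probability at most $e^{-\mu/3}\le n^{-4}$. A union bound over the at most $nt^2$ triples gives~\eqref{eqn:levels}.

Finally, adjacent vertices of $U$ lie in the same set $U_j$. So the last assertion is~\eqref{eqn:levels} with $h=j$.
\end{proof}

For the second run we use the following lemma, proved in Section~\ref{sec:pipeline}.

\begin{lemma}
\label{lem:pipeline}
Let $G$ be a graph on at most $n$ vertices, given by its edge list, with $|\Gamma(u)|\le\Delta\le n$ for all $u$. Let $s\ge\poly\log n$. With probability $1-O(n^{-2})$, one can compute a vertex set $Y$ that meets every $\Gamma(u)$ and satisfies $|\Gamma(u)\cap Y|\le\sqrt s$ for all $u\in Y$. This takes $O(\log_s n)$ rounds and $n\Delta^2\poly\log n$ total memory.
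\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Apply Lemma~\ref{lem:lsh} with $c$ and $r$. Build $L:=\lceil4p_1^{-1}n^{\eps/2}\ln n\rceil$ independent hash tables, each keyed by the concatenation of $K:=\lceil5\ln n/\ln(1/p_2)\rceil$ independent functions. Let $H$ be the graph on $P$ that joins two points if they share a bucket in some table.

In one table, a pair at distance at most $r$ collides with probability at least $p_1^K\ge p_1n^{-10/c^2}=p_1n^{-\eps/2}$. So it is missing from $H$ with probability at most $n^{-4}$. A pair at distance at least $cr$ is an edge of $H$ with probability at most $Ln^{-5}\le n^{-4}$. With probability at least $1-n^{-2}$, therefore, $H$ contains all pairs at distance at most $r$ and has no edge longer than $cr$.

Run Algorithm~\ref{alg:sample} on $H$ with $f:=\lceil n^{\eps/2}\rceil$ and $t:=\lceil2/\eps\rceil$. By Lemma~\ref{lem:sample}, the result $U$ is a $cr$-DS for $P$. With probability at least $1-n^{-2}$, all closed neighborhoods in $H[U]$ have size at most $\Delta:=\lceil12f\ln n\rceil$. In particular, each bucket contains at most $\Delta$ points of $U$.

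List the pairs of points of $U$ in every bucket, and discard duplicates and pairs at distance greater than $r$. What remains is the edge list of the graph $G$ on $U$ that joins points at distance at most $r$. Apply Lemma~\ref{lem:pipeline} to $G$, and keep the edges inside its output $Y$. The set $Y$ is an $r$-DS for $U$, and hence a $(c+1)r$-DS for $P$. Moreover, $|B_Y(v,r)|\le\min\{\sqrt s,\Delta\}$ for all $v\in Y$.

\paragraph{MPC implementation.}
We do not list the edges of $H$. We create one record for each of the $nL$ pairs of a point and a table, and copy into it the point and the table's hash functions. Each record then computes its bucket.

In iteration $j$ of Algorithm~\ref{alg:sample}, each bucket determines whether it contains a point of $U_j$. Each point then determines whether it lies in such a bucket. These are two aggregations, so all $t$ iterations take $O(\eps^{-1}\log_s n)$ rounds. Listing the pairs takes $O(\log_s n)$ rounds by sorting and replication, and creates at most $nL\Delta$ records. Both $nL\Delta$ and $n\Delta^2$ are $n^{1+\eps}\poly\log n$, which gives the memory bound.
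\end{proof}

\subsection{Proof of Lemma~\ref{lem:pipeline}: Pipelining the Sampling Process}
\label{sec:pipeline}

If $\Delta\le\sqrt s$, we return all vertices. Otherwise we return the output of Algorithm~\ref{alg:sample} with
\[
 f:=\lfloor s^{1/4}\rfloor\qquad\text{and}\qquad t:=\lceil\log_f\Delta\rceil=O(\log_s n).
\]
We condition on~\eqref{eqn:levels}. Since $12f\ln n\le\sqrt s$, Lemma~\ref{lem:sample} shows that the output has the required properties. It remains to compute it in $O(\log_s n)$ rounds.

The idea is that only a few edges need to know at once whether an endpoint lies in $A_j$. By~\eqref{eqn:levels}, the number of edges from a vertex to level $h$ that still matter grows exponentially in $h-j$. These edges can wait for about $h-j$ rounds, which is enough time to make that many copies of the answer.

\paragraph{Agents.}
We create an agent for each vertex and each edge. For each vertex $u$ and each $2\le j\le t$, we also create a complete $f$-ary tree $T(u,j)$ of agents, of depth $t$, whose root is the agent of $u$. Every agent is allotted $f\poly\log n$ words of memory and of communication per round, and the agents are packed into machines.

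We number the vertices consecutively and lay out all trees in the same way. The address of a tree node can then be computed from $u$, $j$ and its position in the tree. Since $f^{t+1}\le f^2\Delta\le\Delta^2$, the total memory is $n\Delta^2\poly\log n$. In a setup phase of $O(\log_s n)$ rounds, the vertices draw their levels, and each edge learns the levels of its endpoints.

\paragraph{Schedule.}
Let $b_j(u)$ indicate whether $u\in A_j$. Call an edge \emph{$j$-alive} if both its endpoints lie in $A_j$. Below, $e=\{u,w\}$ is an edge, $u$ has level $i$, and $w$ has level $h$. We count rounds from the end of the setup and maintain two invariants.
\begin{itemize}
\item[(V$_j$)] If $j\le i$, then $u$ knows $b_j(u)$ at the end of round $i+5j$.
\item[(E$_j$)] If $j\le\min\{i,h\}$, then $e$ knows whether it is $j$-alive at the end of round $i+h+4j+4$.
\end{itemize}
The agents follow three rules.
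\begin{enumerate}
\item \emph{Publish.} For $2\le j\le i$, the bit $b_j(u)$ travels down $T(u,j)$, one layer per round, starting in round $i+5j+1$. The nodes at depth $m$ hold it from the end of round $i+5j+m$.
\item \emph{Query.} Let $2\le j\le\min\{i,h\}$, and suppose that $e$ is $(j-1)$-alive. In round $i+h+4j+3$, the edge queries a uniformly random node at depth $h-j+2$ of $T(u,j)$ and a uniformly random node at depth $i-j+2$ of $T(w,j)$. They reply with their bits in the next round.
\item \emph{Report.} If $h<i$ and $e$ is $h$-alive, then $e$ sends a report to $u$ in round $i+5h+5$.
\end{enumerate}

\paragraph{Correctness.}
Both invariants hold for $j=1$, because $A_1$ contains every vertex. Let $j\ge2$, and assume (V$_{j-1}$) and (E$_{j-1}$).

A vertex $u$ of level $i\ge j$ lies in $A_j$ exactly when it lies in $A_{j-1}$ and no $(j-1)$-alive edge joins it to a vertex of level $j-1$. By (E$_{j-1}$), an edge from $u$ to that level knows its status at the end of round $i+5j-1$. If it is $(j-1)$-alive, it reports in round $i+5j$. This gives (V$_j$).

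Now let $j\le\min\{i,h\}$. By (E$_{j-1}$), the edge $e$ knows whether it is $(j-1)$-alive at the end of round $i+h+4j$. If it is not, then it is not $j$-alive either. If it is, it queries two nodes, both at depth at most $t$. By (V$_j$) and the first rule, both hold their bits at the end of round $i+h+4j+2$. Their replies give (E$_j$).

A vertex $u$ of level $i$ is in the output exactly when $b_i(u)=1$. It knows this bit at the end of round $6i\le6t$.

\paragraph{Communication.}
The reports that $u$ receives in one round come from $h$-alive edges to a single level $h$. By~\eqref{eqn:levels}, there are at most $12f\ln n$ of them.

The queries to depth $m$ of $T(u,j)$ come from $(j-1)$-alive edges joining $u$ to level $m+j-2$. By~\eqref{eqn:levels}, applied to $A_{j-1}$, there are at most $12f^m\ln n$ of them. They choose independently among $f^m$ nodes. By the Chernoff bound, a given node receives more than $36\ln n$ queries with probability at most $n^{-12}$. There are at most $2ntf^t\le n^4$ nodes, so with probability at least $1-n^{-8}$ none does.

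Apart from these messages and their replies, a tree node receives one bit and forwards it to $f$ children, and an edge handles $O(1)$ messages per round. So every agent stays within its allotment. This proves Lemma~\ref{lem:pipeline}. \qed

\section{Proof of Theorem~\ref{thm:main}: MPC Algorithm for \texorpdfstring{\kCenter}{k-Center}}
\label{sec:kcenter}

\paragraph{Algorithm.}
Algorithm~\ref{alg:kcenter} tries $O(\log n)$ candidate radii in parallel. For each radius it sparsifies the input and runs the local procedure $O(\log n)$ times. Here $\rho$ is the constant of Theorem~\ref{thm:local}, and $c=\sqrt{20/\eps}$ as in Lemma~\ref{lem:sparsify}.

\begin{algorithm}[ht]
\caption{MPC algorithm for \kCenter}
\label{alg:kcenter}
\begin{algorithmic}[1]
\State if $P$ occupies at most $k$ distinct locations, return one point from each \label{line:trivial}
\State let $E$ be the median of three independent runs of Lemma~\ref{lem:coarse}
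\For{$\tau\in\{2^{-i}E: i=0,1,\dots,\lceil8\log_2n\rceil\}$ in parallel}
  \State compute $Y_\tau\subseteq P$ by Lemma~\ref{lem:sparsify} with $r=\rho\tau$
  \For{$m\gets1,\dots,\lceil2\log_2n\rceil$ in parallel}
    \State run Algorithm~\ref{alg:local} on $Y_\tau$ scaled by $1/\tau$, with fresh random strings \label{line:simulate}
    \State let $C_{\tau,m}\subseteq Y_\tau$ be the set of selected points
  \EndFor
\EndFor
\State among the sets $C_{\tau,m}$ with at most $k$ points, return one with the smallest $\tau$
\end{algorithmic}
\end{algorithm}

\paragraph{MPC implementation.}
In line~\ref{line:simulate}, every point of $Y_\tau$ first draws its random string. Using the pairs listed by Lemma~\ref{lem:sparsify}, we collect the ball $B_{Y_\tau}(v,\rho\tau)$ on a single machine for each $v\in Y_\tau$, with its identifiers, coordinates and strings. That machine runs Algorithm~\ref{alg:local} on the scaled ball, with the same parameter $n$, and records whether $v$ is selected. The procedure is $\rho$-local, so these decisions together equal its output on all of $Y_\tau$. The other steps use Lemmas~\ref{lem:coarse} and~\ref{lem:sparsify}, sorting and counting.

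\paragraph{Round and space complexity.}
Lemma~\ref{lem:sparsify} takes $O(\eps^{-1}\log_s n)$ rounds, and every other step takes $O(\log_s n)$. A collected ball has at most $\sqrt s$ points. Processing it needs $\sqrt s\cdot\poly(d\log n)$ words, which is at most $s$ when $s\ge\poly(d\log n)$. A ball also has $O(n^{\eps/2}\log n)$ points, and there are $O(\log^2n)$ pairs $(\tau,m)$. Hence the total memory is $n^{1+\eps}\poly(d\log n)$.

\paragraph{Error analysis.}
If the algorithm stops in line~\ref{line:trivial}, its cost is $0$. Otherwise $\OPT>0$. With probability $1-O(n^{-2}\log n)$, the median satisfies $\OPT\le E\le O(n^7)\OPT$ and all calls to Lemma~\ref{lem:sparsify} succeed. We condition on this event. Some candidate radius $\hat\tau$ then lies in $[\OPT,2\OPT]$.

Since $Y_{\hat\tau}\subseteq P$, it is covered by $k$ balls of radius $\hat\tau$. By Theorem~\ref{thm:local}, each set $C_{\hat\tau,m}$ has at most $k$ points with probability at least $1/2$, independently over $m$. So at least one of them does, with probability at least $1-n^{-2}$. In that case the algorithm returns a set $C_{\tau,m}$ with at most $k$ points and with $\tau\le\hat\tau$.

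The set $Y_\tau$ is a $(c+1)\rho\tau$-DS for $P$, and $C_{\tau,m}$ is always a $\rho\tau$-DS for $Y_\tau$. Therefore
\[
 \cost(P,C_{\tau,m})\le(c+2)\rho\tau\le2(c+2)\rho\cdot\OPT=O(\eps^{-1/2})\cdot\OPT .
\]
The total failure probability is $O(n^{-2}\log n)\le1/n$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Assigning Points to Centers}
\label{sec:assignment}

Let $C=C_{\tau,m}$ be the output, and let $U\supseteq Y_\tau$ be the intermediate set in the proof of Lemma~\ref{lem:sparsify}. Each point of $P$ picks a point of $U$ from one of its buckets. Each point of $U$ picks a point of $Y_\tau$ within distance $\rho\tau$, and each point of $Y_\tau$ picks a point of $C$ within distance $\rho\tau$. The last two choices use the listed pairs, and a point may pick itself. Composing the three maps by sorting assigns every point of $P$ to a center within distance $(c+2)\rho\tau$. This takes $O(\log_s n)$ further rounds and leaves the ratio and the memory bounds unchanged.

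\end{document}
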